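# Quantum Harmonic Analysis without Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a $\Theta$-summable Dirac operator. Jaffe proved that the JLO cochain of $Q$ is an entire cocycle on algebras whose elements have a fractional derivative. He also proved that its class is constant along differentiable, relatively bounded deformations of $Q$. We remove both differentiability assumptions.

The cochain extends to a cocycle on all even bounded operators, and we compute its exact growth rate on a self-adjoint element. This identifies the largest $*$-algebra containing the even compact operators on which it is entire. That algebra is a $C^*$-algebra.

We then prove invariance of the entire class under norm-resolvent continuous deformations, with summability assumed only at the two ends. On a separable $C^*$-algebra, with growth measured on compact sets, the class depends only on the equivariant K-homology class of $Q$.

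## I. Introduction

Let $\mathcal H$ be a separable Hilbert space with a grading $\gamma$. Let $U$ be a continuous unitary representation of a compact Lie group $\mathfrak G$, commuting with $\gamma$. Write $\mathfrak B$ for the even bounded operators. Let $Q$ be odd, self-adjoint and $\mathfrak G$-invariant, with $e^{-sQ^2}$ trace class for every $s>0$. With $da=[Q,a]$, the cochain of Jaffe, Lesniewski and Osterwalder [JLO] is
$$
\tau_n(a_0,\dots,a_n;g)=\operatorname{Tr}\big(\gamma U(g)a_0X_n\big),\qquad
X_n=\int_{\substack{s_j>0\\ \sum s_j=1}}e^{-s_0Q^2}da_1\,e^{-s_1Q^2}\cdots da_n\,e^{-s_nQ^2}\,ds. \tag{I.1}
$$
Originally $da$ was required to be bounded. Jaffe [J] showed that $\tau$ remains an entire cocycle if
$$
(Q^2+I)^{-\beta/2}\,da\,(Q^2+I)^{-\alpha/2}\ \text{ is bounded},\qquad \alpha,\beta\ge0,\quad\alpha+\beta<1. \tag{I.2}
$$
This covers the higher order spectral triples in current use, see [DGL]. His main result [J, Theorem VII.1] concerns families $Q+q(\lambda)$, where $q(\lambda)$ has relative bound less than one and is continuously differentiable. It asserts that $d\tau/d\lambda$ is an entire coboundary.

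We replace (I.2) by a condition on the *oscillation of $a$ at scale $t$*,
$$
\omega_t(a)=t\,\big\|(Q^2+t^2)^{-1/2}\,da\,(Q^2+t^2)^{-1/2}\big\|. \tag{I.3}
$$
Here $da$ is a sesquilinear form, and $\omega_t(a)\le\|a\|$ for every $a\in\mathfrak B$.

After preparations in §§II–III, we show in §IV that $X_n$ and $\tau$ extend to all of $\mathfrak B$, and that $\tau$ remains a cocycle. For self-adjoint $a$ we prove
$$
\limsup_{n\to\infty,\ n\text{ even}}n^{1/2}\,\|X_n(a,\dots,a)\|_1^{1/n}=\sqrt{2e}\;\limsup_{t\to\infty}\omega_t(a). \tag{I.4}
$$
The natural domain of the theory is therefore the $C^*$-algebra
$$
\mathfrak V_Q=\{a\in\mathfrak B:\ \omega_t(a)\to0\text{ as }t\to\infty\}. \tag{I.5}
$$
Condition (I.2) gives $\omega_t(a)=O(t^{\alpha+\beta-1})$, whereas (I.5) asks for no rate. For a graded Dirac operator on a closed manifold, $\mathfrak V_Q$ contains every continuous function.

In §V we prove the homotopy theorem. As a special case, let $Q(\lambda)$, $0\le\lambda\le1$, have a compact resolvent that is norm continuous in $\lambda$, and let the two end points be $\Theta$-summable. Then
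$$
\tau^{Q(1)}-\tau^{Q(0)}=\partial\eta, \tag{I.6}
$$
where $\eta$ is entire on each bounded set whose oscillation tends to zero uniformly along the family. The domains of the $Q(\lambda)$ may vary, and the intermediate heat kernels need not have a trace. We also show that Jaffe's invariant $\mathfrak Z^Q(a;g)$ exists on $\mathfrak V_Q$ and is a virtual character. In §VI we obtain (I.6) from equality of K-homology classes alone.

Several earlier results are close to these. For bounded $da$, the index formula and invariance under suitable differentiable deformations are due to Getzler and Szenes [GS]. In that case Connes [C2] identified $\tau$ with his character [C1], which Puschnigg [P] compared with the Chern–Connes character in *local* cyclic cohomology, a K-homology invariant. Section VI produces an entire primitive rather than an identity in the local theory. It is also equivariant and needs no bounded commutators.

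Meyer [M] introduced a different character for arbitrary Fredholm modules, entire on compact sets, and left its comparison with the $\Theta$-summable character unchecked. We do not make that comparison either. Our results concern (I.1) itself.

We borrow several ideas.

- The operator $Q+z\gamma$, with Laplace inversion in $z^2$, comes from [C1]. Resolvent cocycles appear in [CPRS].
- The calculus of operator-valued cochains follows Quillen [Qu].
- Condition (I.5) is the asymptotic commutativity of Connes and Higson [CH].
- Paths of almost commuting projections describe K-homology in [DWW, WY].
- Section V.4 is related to the retraction of [CM], and to the trade between degree and summability in [M].

## II. Cochains and Cycles

### II.1 Cochains

Put $a^g=U(g)aU(g)^*$. A *cochain* is a sequence of bounded multilinear functionals $f_n(a_0,\dots,a_n;g)$ on $\mathfrak B$ with three properties. Each $f_n$ vanishes if $a_j=I$ for some $j\ge1$. It is unchanged when every $a_j$ is replaced by $a_j^{g^{-1}}$. It is jointly continuous in $g$ and the $a_j$, for the $*$-strong topology on bounded sets.

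The coboundary operators are
$$
(bf_n)(a_0,\dots,a_{n+1})=\sum_{j=0}^n(-1)^jf_n(\dots,a_ja_{j+1},\dots)+(-1)^{n+1}f_n(a_{n+1}^{g^{-1}}a_0,a_1,\dots,a_n),
$$
$$
(Bf_{n+1})(a_0,\dots,a_n)=\sum_{j=0}^n(-1)^{nj}f_{n+1}(I,a_{n-j+1}^{g^{-1}},\dots,a_n^{g^{-1}},a_0,\dots,a_{n-j}).
$$
They satisfy $b^2=B^2=bB+Bb=0$ [J, §II]. Set $\partial=b+B$.

We call $f$ *entire on* a bounded set $\Sigma\subset\mathfrak B$ if
$$
n^{1/2}|f_n|_\Sigma^{1/n}\to0,\qquad |f_n|_\Sigma=\sup_{a_j\in\Sigma,\ g\in\mathfrak G}|f_n(a_0,\dots,a_n;g)|.
$$
The entire condition of [J] is the case where $\Sigma$ is the unit ball of a Banach algebra.

### II.2 Cycles and Symmetries

We allow $Q$ to be infinite on part of $\mathcal H$. A *cycle* is an odd, invariant, self-adjoint operator $Q$ with compact resolvent, acting in a closed subspace $\mathcal H'$ preserved by $\gamma$ and $U$. It is *summable* if
$$
\Theta(Q)=\operatorname{Tr}_{\mathcal H'}e^{-Q^2/16}<\infty.
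$$
For $\operatorname{Re}z\ne0$, define
$$
G(z)=(Q+z\gamma)^{-1}=(Q+z\gamma)(Q^2+z^2)^{-1}
$$
on $\mathcal H'$, and $G(z)=0$ on $\mathcal H'^\perp$. Then
$$
G'=-G\gamma G,\qquad G\gamma+\gamma G=2zG^2. \tag{II.1}
$$
The second identity says that $S_z=S^Q_z=2zG(z)-\gamma$ has square $I$. Note that $S^{cQ}_t=S^Q_{t/c}$ for $c>0$. For any cycle and $t>0$ put
$$
\omega_t(a)=t\|[G(t),a]\|=\tfrac12\|[S_t,a]\|\le\|a\|.
$$
When $\mathcal H'=\mathcal H$ this agrees with (I.3), since $aG-Ga=G\,da\,G$ and $|G(t)|=(Q^2+t^2)^{-1/2}$.

By a *symmetry* we mean an invariant, self-adjoint unitary $S$ such that $S+\gamma$ is compact.

**Lemma II.1.** *For each $t>0$, the map $Q\mapsto S_t^Q$ is a bijection from cycles to symmetries.*

**Proof.** The operator $K=Q\gamma$ is odd and skew-adjoint, and $\gamma S_t=(t-K)(t+K)^{-1}\oplus(-I)$. Conversely, let $S$ be a symmetry. The unitary $V=\gamma S$ satisfies $\gamma V\gamma=V^*$, and $V+I$ is compact. Its inverse Cayley transform on $\mathcal H'=\ker(V+I)^\perp$ is an odd skew-adjoint operator $K$ with compact resolvent. Take $Q=K\gamma$. ∎

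We shall also use the following consequence of the spectral theorem. Let $Y$ be invariant and self-adjoint, with $Y+\gamma$ compact, and let $\|Y-S\|<1$ for some symmetry $S$. Then $\operatorname{sgn}Y$ is a symmetry, and
$$
\|\operatorname{sgn}Y-S\|\le2\|Y-S\|. \tag{II.2}
$$

## III. A Trace Estimate

Fix a summable cycle and $t\ge1$. Let $r(z)=\gamma G(z)=(z+K)^{-1}\oplus0$. The resolvent identity gives
$$
L(z):=I+(t-z)r(z)=\big(I+(z-t)r(t)\big)^{-1}.
$$
If $D$ is the commutator with an even operator, or a derivative in a parameter, it follows that
$$
G(z)=G(t)L(z),\qquad DG(z)=\gamma L(z)\gamma\,\big(DG(t)\big)\,L(z). \tag{III.1}
$$
A *word* of length $q$ is a function $Y(z)=x_0L(z)x_1\cdots L(z)x_q$, with fixed bounded operators $x_i$. Let $\Gamma$ consist of the line $\operatorname{Re}z=t$, oriented upward, and the line $\operatorname{Re}z=-t$, oriented downward. Define
$$
[\![Y]\!]=\frac1{2\pi i}\int_\Gamma e^{z^2}Y(z)\,dz.
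$$
This integral converges in norm. It is unchanged if the two lines are moved within their half planes.

**Proposition III.1.** *There is an absolute constant $C$ such that the following hold for words of length $q\le5t^2$.*

1. *$\|[\![Y]\!]\|_1\le C^{t^2}\,\Theta(Q)\prod_i\|x_i\|$.*
2. *If $Y=Y'Y''$ is a product of two words, then $\operatorname{Tr}[\![Y'Y'']\!]=\operatorname{Tr}[\![Y''Y']\!]$.*
3. *In trace norm, $[\![Y]\!]$ is jointly $*$-strongly continuous in the $x_i$ on bounded sets. It is also continuous under norm convergence of $G(t)$ with $\Theta(Q)$ bounded, uniformly for $\|x_i\|\le1$.*

**Proof.** Assume $\|x_i\|\le1$, and write $y=\operatorname{Im}z$. The number of eigenvalues of $Q$ in $[-\Lambda,\Lambda]$ is at most $\Theta(Q)e^{\Lambda^2/16}$.

Choose $\Lambda_0\in[t,2t]$ so that no $\Lambda_k=2^k\Lambda_0$ is an eigenvalue of $|Q|$. Define $L_k$ and $Y_k$ by replacing $r(z)$ with $r(z)1_{|Q|>\Lambda_k}$, and put $L_{-1}=L$, $Y_{-1}=Y$. By dominated convergence, $[\![Y_k]\!]$ tends in norm to $[\![x_0\cdots x_q]\!]=0$. Hence
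$$
[\![Y]\!]=\sum_{k\ge-1}[\![Y_k-Y_{k+1}]\!]. \tag{III.2}
$$
Each difference is a sum of $q$ products. Each product contains a factor $L_k-L_{k+1}$, whose rank is at most $\Theta(Q)e^{\Lambda_{k+1}^2/16}$.

For $k=-1$ we integrate on $\Gamma$. There the factors $L_{-1}$, $L_0$ and $L_{-1}-L_0$ have norm at most $3+|y|/t\le3e^{|y|/t}$. The trace norm of this term is thus at most
$$
q\,\Theta(Q)e^{t^2/4}\,3^q\int e^{t^2-y^2+q|y|/t}\,dy\le C^{t^2}\Theta(Q).
$$

For $k\ge0$ put $\Lambda=\Lambda_k$. The integrand is holomorphic off $\{iy:|y|\ge\Lambda\}$. Deform $\Gamma$ to the boundary of the two half strips $|\operatorname{Re}z|\le\Lambda/4$, $|y|\ge3\Lambda/4$. This contour stays at distance at least $\Lambda/4$ from the poles, so the factors have norm at most $6+4|y|/\Lambda\le6e^{|y|/t}$. On the contour,
$$
\operatorname{Re}z^2\le-\tfrac89y^2,\qquad \frac{q|y|}{t}\le\frac{y^2}9+\frac{9q^2}{4t^2},\qquad y^2\ge\tfrac9{16}\Lambda^2.
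$$
The trace norm of the term is therefore at most a constant times
$$
q\,6^qe^{9q^2/4t^2}\,\Theta(Q)\,e^{\Lambda^2/4}\,(1+\Lambda)e^{-7\Lambda^2/16}.
$$
Summation over $k$ proves (1).

For (2), write
$$
Y'_kY''_k-Y'_{k+1}Y''_{k+1}=(Y'_k-Y'_{k+1})Y''_k+Y'_{k+1}(Y''_k-Y''_{k+1}).
$$
The differences have finite rank, so the trace is cyclic in each term of (III.2).

For (3), the series (III.2) converges uniformly, so it suffices to treat one term. The finite rank factor turns $*$-strong convergence of the $x_i$ into trace norm convergence. If $G(t)$ converges in norm, so do the spectral projections for $|Q|\le\Lambda_k$, provided $\Lambda_0$ is chosen for the limit cycle. Then $L_k(z)$ converges in norm on the contour, and the ranks stay bounded. Dominated convergence applies in both cases. ∎

The restriction on $q$ matters only for the bound. By (III.1), any product of factors $G$, $DG$ and fixed operators is a word for every $t$, and we may take $t$ large.

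## IV. The JLO Cocycle on All Bounded Operators

### IV.1 The Basic Cochains

Consider a family of cycles over an interval or a rectangle. We call it *regular* if $G(1)$ is $C^1$ in norm and $\Theta(Q)$ is locally bounded. With two parameters we require $C^2$. The same differentiability then holds for each $G(z)$.

Multilinear maps from $\mathfrak B$ to operators form a differential graded algebra. The product is $(\varphi\psi)(a_1,\dots,a_{j+l})=\varphi(a_1,\dots,a_j)\psi(a_{j+1},\dots,a_{j+l})$, and the differential is
$$
(\delta\varphi)(a_1,\dots,a_{n+1})=a_1\varphi(a_2,\dots)+\sum_{j=1}^n(-1)^j\varphi(\dots,a_ja_{j+1},\dots)+(-1)^{n+1}\varphi(\dots,a_n)a_{n+1}.
$$
Every operator has degree zero here, whatever its parity. Take the graded tensor product with the differential forms in the parameters. Thus $\delta$, $b$ and $B$ acquire a sign $(-1)^k$ when they pass a $k$-form. Let $\mathbf d$ be the exterior derivative, and put
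$$
\nabla=\mathbf d+\delta,\qquad\xi=\nabla G(z).
$$
Then $\nabla^2=0$, $\nabla\gamma=0$, and $\delta G(a)=aG-Ga$. Define
$$
\langle\varphi\rangle(a_0,\dots,a_n;g)=\operatorname{Tr}\big(U(g)a_0[\![\varphi(a_1,\dots,a_n)]\!]\big).
$$
With parameters $(s,\lambda)$, we define cochains $\tau,k,h,c$ by
$$
\sum_{m\text{ even}}\langle G\xi^m\rangle=\tau+\mathbf ds\otimes k+\mathbf d\lambda\otimes h+\mathbf ds\,\mathbf d\lambda\otimes c. \tag{IV.1}
$$
The cochains $\tau,c$ are even, and $k,h$ are odd. By Proposition III.1, their components are norm continuous in the parameters.

Each term of $G\xi^m$ is a word of length $2m+1$. Hence, if $n+2\le2t^2$, each of $f=\tau,k,h,c$ satisfies
$$
|f_n(a_0,\dots,a_n;g)|\le C^{t^2}\,\Theta(Q)\,(1+v)^2\,\|a_0\|\prod_{j=1}^n\frac{\omega_t(a_j)}t. \tag{IV.2}
$$
Here $C$ is absolute, and $v$ bounds the first parameter derivatives of $G(z)$ at $z=t$.

**Proposition IV.1.** *For every summable cycle, $\partial\tau=0$. For regular families,*
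$$
D_\lambda\tau=\partial h,\qquad D_sh-D_\lambda k=-\partial c, \tag{IV.3}
$$
*where the second identity is understood after integration over rectangles.*

**Proof.** Fix an even $m$ and put $\Pi=\xi^{m+1}$. We prove
$$
(\mathbf d+b)\langle G\xi^m\rangle=\langle\Pi\rangle=-B\langle G\xi^{m+2}\rangle. \tag{IV.4}
$$
Sorting by form degree then gives the three assertions.

*The first equality.* The definition of $b$ gives $b\langle\varphi\rangle=\langle\delta\varphi\rangle$. In operator norm, $\mathbf d$ commutes with $[\![\cdot]\!]$. The expression $[\![\mathbf d(G\xi^m)]\!]$ involves only first derivatives of $G$, and it is continuous in trace norm. We may therefore take the trace of Stokes' formula. Since $\nabla(G\xi^m)=\Pi$, the first equality follows.

*The action of $B$.* In each term of $B\langle G\xi^{m+2}\rangle$, the argument $a_0$ enters one factor $\delta G$. Write the product as $u\,\delta G\,w$. Suppose that $u$ has $j$ arguments and form degree $p$, while $w$ has $l$ arguments and form degree $p'$. Move $u$ around the trace by Proposition III.1(2). Passing $U(g)$ removes the twist from its arguments, and we obtain $\pm\operatorname{Tr}[\![U(g)\,\delta G(a_0)\,wu]\!]$.

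The sign has four sources: moving forms to the left, passing $B$ through the forms, the definition of $B$, and reordering the forms in $wu$. Its exponent is
$$
(j+1)p'+(p+p')+(j+l)j+(l+p')p\equiv|u|(1+|w|)\pmod2.
$$
Take $w=\xi^i$ and $u=G\xi^{m+1-i}$. The sign is then $-(-1)^i$. Cyclicity also gives $\operatorname{Tr}[\![U(g)\delta G(a_0)T]\!]=-\langle[T,G]\rangle$. Therefore
$$
B\langle G\xi^{m+2}\rangle=\sum_{i=0}^{m+1}(-1)^i\langle[T_i,G]\rangle,\qquad T_i=\xi^iG\xi^{m+1-i}. \tag{IV.5}
$$

*The second equality.* Write $x\simeq x'$ if $x+\gamma x\gamma=x'+\gamma x'\gamma$. Equivalent expressions have the same $\langle\cdot\rangle$, and $\gamma x\simeq x\gamma$. Since $S=2zG-\gamma$ has square $I$, it anticommutes with $\xi$. By (II.1), $GS+SG=2zG^2$. Thus
$$
(-1)^i[T_i,G]\simeq\frac{(-1)^i}{2z}[T_i,S]=-\xi^iG^2\xi^{m+1-i}.
$$
On the other hand, $\xi'=-\xi\gamma G-G\gamma\xi$, and (II.1) yields
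$$
\Pi'=-2z\sum_{i=0}^{m+1}\xi^iG^2\xi^{m+1-i}+\gamma G\Pi+\Pi G\gamma.
$$
Because $S\Pi+\Pi S=0$, the last two terms satisfy
$$
\gamma G\Pi+\Pi G\gamma\simeq\gamma(G\Pi+\Pi G)=\frac1{2z}\gamma(\gamma\Pi+\Pi\gamma)\simeq\frac\Pi z.
$$
Hence $\sum_i(-1)^i[T_i,G]\simeq(\Pi/2z)'$ on $\Gamma$. Integration by parts gives $[\![(\Pi/2z)']\!]=-[\![\Pi]\!]$. With (IV.5), this proves (IV.4). ∎

### IV.2 The Exact Domain

In this subsection $Q$ is an operator on $\mathcal H$ as in §I. For $a_j\in\mathfrak B$ set
$$
X_n(a_1,\dots,a_n)=[\![G\,\delta G(a_1)\cdots\delta G(a_n)]\!]\,\gamma. \tag{IV.6}
$$
Proposition III.1 with $t=\sqrt n$ gives, for $n\ge1$,
$$
\|X_n\|_1\le C^n\,\Theta(Q)\,n^{-n/2}\prod_{j=1}^n\omega_{\sqrt n}(a_j). \tag{IV.7}
$$

**Theorem IV.2.**

1. *Definition (IV.6) agrees with (I.1) on operators satisfying (I.2). The cocycle $\tau$ of (IV.1) is the unique cochain on $\mathfrak B$ extending the JLO cochain.*
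2. *The cocycle $\tau$ is entire on every bounded set on which $\omega_t\to0$ uniformly. This includes every compact subset of $\mathfrak V_Q$.*
3. *Formula (I.4) holds for every self-adjoint $a\in\mathfrak B$.*
4. *$\mathfrak V_Q$ is a $C^*$-algebra containing the even compact operators. Let $\mathfrak A\subset\mathfrak B$ be any $*$-algebra containing these operators. If $\tau$ is entire on finite subsets of $\mathfrak A$, then $\mathfrak A\subset\mathfrak V_Q$.*

**Proof.** (1) Let $P_\Lambda=1_{|Q|\le\Lambda}$, and suppose first that $a_j=P_\Lambda a_jP_\Lambda$. With $R=(Q^2+z^2)^{-1}$,
$$
G\,\delta G(a_1)\cdots\delta G(a_n)=R\,da_1\,R\cdots da_n\,R\,(Q+z\gamma).
$$
The term with $Q$ is even in $z$, so its integral over $\Gamma$ vanishes. In the other term, substitute $w=z^2$. The integral becomes the inverse Laplace transform, at time $1$, of $R\,da_1\cdots da_nR$. This is the convolution (I.1).

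In general, $P_\Lambda a_jP_\Lambda\to a_j$ $*$-strongly. Hence (IV.6) passes to the limit, and the extension is unique. Under (I.2), the integral (I.1) also passes to the limit. Indeed, its integrand converges in trace norm, and [J, Proposition V.3] gives an integrable bound independent of $\Lambda$. The same approximation shows that the operator $X_n$ has the parity of $n$.

(2) Use (IV.7). The seminorms $\omega_t$ are dominated by the norm, so their convergence is uniform on compact sets.

(3) By (IV.7), $E(z)=\sum_nz^nX_n(a,\dots,a)$ is an entire, trace class valued function. It is the limit of the Dyson series
$$
E_\Lambda(z)=\exp(-Q^2+zP_\Lambda\,da\,P_\Lambda).
$$
For an entire function $F=\sum c_nz^n$, call $\limsup|z|^{-2}\log\|F(z)\|$ its type. Cauchy's estimates show that the type is at most $\kappa\ge0$ exactly when $\limsup n^{1/2}\|c_n\|^{1/n}\le\sqrt{2e\kappa}$.

Let $\omega>\limsup\omega_t(a)$ and $0<\epsilon<1$. For large $t$ we have $\pm i\,da\le\omega(Q^2+t^2)/t$. Taking $t=\omega|z|/(1-\epsilon)$ gives
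$$
\operatorname{Re}(z\,da)\le(1-\epsilon)Q^2+\frac{\omega^2|z|^2}{1-\epsilon}.
$$
Every matrix $A$ satisfies $\|e^A\|_1\le\operatorname{Tr}e^{(A+A^*)/2}$ [Bh, Theorem IX.3.1]. Apply this on $P_\Lambda\mathcal H$ and let $\Lambda\to\infty$. For large $|z|$ we obtain
$$
\|E(z)\|_1\le e^{\omega^2|z|^2/(1-\epsilon)}\operatorname{Tr}e^{-\epsilon Q^2}.
$$
This proves the upper bound in (I.4).

Conversely, let $\kappa>0$ exceed the type of $E(z)+E(-z)$. For real $y$, the operators $E(\pm iy)$ are positive. So each has norm at most $e^{\kappa y^2}$ when $y$ is large. For a unit vector $f\in\bigcup_\Lambda P_\Lambda\mathcal H$, Jensen's inequality for $E_\Lambda$ gives in the limit
$$
\exp\big(-\|Qf\|^2\pm y\langle f,i\,da\,f\rangle\big)\le\langle f,E(\pm iy)f\rangle\le e^{\kappa y^2}.
$$
With $t=\sqrt\kappa\,y$, this says $|\langle f,da\,f\rangle|\le\sqrt\kappa\,(\|Qf\|^2+t^2)/t$. Since $i\,da$ is symmetric, $\omega_t(a)\le\sqrt\kappa$ for large $t$. This is the lower bound.

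(4) The formula $\omega_t(a)=\frac12\|[S_t,a]\|$ shows that $\mathfrak V_Q$ is a $C^*$-algebra. It contains the even compact operators because $S_t\to\gamma$ strongly.

Let $a=a^*\in\mathfrak A$ and let $n$ be even. On the even compact operators, the functional $\tau_n(\,\cdot\,,a,\dots,a;1)$ has norm $\|X_n(a,\dots,a)\|_1$. For each $\epsilon>0$, these functionals multiplied by $(\sqrt n/\epsilon)^n$ are pointwise bounded, hence uniformly bounded. So the left side of (I.4) vanishes, and $a\in\mathfrak V_Q$. ∎

**Remark.** At the end point $\alpha+\beta=1$, boundedness of the operator in (I.2) does not suffice: $a=\gamma$ has $\limsup\omega_t(a)=1$ whenever $Q$ is unbounded. Compactness of that operator does suffice. Indeed, for $0<\beta\le1$ the contractions $t^{1-\beta}(Q^2+t^2)^{-1/2}(Q^2+I)^{\beta/2}$ tend strongly to zero, and likewise for $\alpha$.

## V. Homotopy Invariants

### V.1 The Main Result

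A *homotopy* between cycles $Q_0$ and $Q_1$ is a norm continuous family of symmetries $p(t,\lambda)$ with $p(t,i)=S_t^{Q_i}$ for $i=0,1$. It is defined for $0\le\lambda\le1$ and $t\ge T$, for some $T\ge1$. A bounded set $\Sigma\subset\mathfrak B$ is *admissible* for $p$ if
$$
\lim_{t\to\infty}\ \sup_{a\in\Sigma,\ \lambda}\|[p(t,\lambda),a]\|=0.
$$

**Theorem V.1.** *Let $p$ be a homotopy between summable cycles $Q_0$ and $Q_1$. There is an odd cochain $\eta$, entire on every admissible set, such that*
$$
\tau^{Q_1}-\tau^{Q_0}=\partial\eta.
$$

**Corollary V.2.** *Let $Q(\lambda)$, $0\le\lambda\le1$, be cycles with norm continuous resolvent. Let $\Sigma$ be a bounded set on which $\omega_t\to0$ uniformly in $a$ and $\lambda$.*

1. *If $Q(0)$ and $Q(1)$ are summable, then (I.6) holds with $\eta$ entire on $\Sigma$.*
2. *If the family is regular, then $d\tau/d\lambda=\partial h(\lambda)$. The components of $h(\lambda)$ are norm continuous, and $h(\lambda)$ is entire on $\Sigma$ uniformly in $\lambda$.*

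For (1), take $p(t,\lambda)=S_t^{Q(\lambda)}$. Part (2) follows from (IV.3) and (IV.2) with $t=\sqrt n$.

The families of [J] satisfy all these hypotheses, with $\Sigma$ the unit ball of the algebra. Their resolvents are $C^1$, and [J, Propositions VII.8 and VII.9] give uniform bounds on $\Theta$ and on $t^{1-\alpha-\beta}\omega_t$. Thus (2) contains [J, Theorem VII.1(i)].

We prove the theorem in §§V.2–V.4. We may assume $T=1$. Otherwise put $t'=\max(t,T)$, and replace $p(t,\cdot)$ by the path $p(t',\cdot)$, extended at each end by $S_s^{Q_i}$, $t\le s\le t'$.

### V.2 Smoothing the Homotopy

**Lemma V.3.** *Without losing admissible sets, we may assume that $p$ is smooth on each of three closed strips $[1,\infty)\times[\lambda_j,\lambda_{j+1}]$. We may also assume that the cycles defined by $S_s^{Q(s,\lambda)}=p(s,\lambda)$ have locally bounded $\Theta$.*

**Proof.** Choose a smooth even function $0\le\chi\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $0\le\mu\le1$ put $\kappa=I-\mu\chi(Q_i/s^2)$. Consider the cycle $Q_i/\kappa$, with the kernel of $\kappa$ removed from $\mathcal H'$. Its operator $G(s)=\kappa(Q_i+s\kappa\gamma)^{-1}$ is smooth in $(s,\mu)$. Its value of $\Theta$ is at most $\Theta(Q_i)$. Its symmetry at scale $s$ lies within $4/s$ of $S_s^{Q_i}$.

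This gives a *truncation path* from $S_s^{Q_i}$ to a symmetry $p_i(s)$ such that $p_i(s)+\gamma$ has locally bounded rank. Joining the two truncation paths to $p$, we get a continuous family $p^\flat(s,\lambda)$ running from $p_0(s)$ to $p_1(s)$.

A compact, invariant, self-adjoint operator is a norm limit of its finite rank spectral truncations. A partition of unity therefore gives a smooth, invariant, self-adjoint family $Z$ with $\|Z-p^\flat\|\le1/(8s)$, such that $Z+\gamma$ has locally bounded rank. Put
$$
Y(s,\lambda)=Z(s,\lambda)+(1-\lambda)\big(p_0(s)-Z(s,0)\big)+\lambda\big(p_1(s)-Z(s,1)\big).
$$
By (II.2), $\operatorname{sgn}Y$ is a smooth family of symmetries from $p_0$ to $p_1$, within $1/(2s)$ of $p^\flat$. It equals $-\gamma$ on the orthogonal complement of $\operatorname{ran}(Y+\gamma)+\gamma\operatorname{ran}(Y+\gamma)$. So its cycles act in spaces of locally bounded dimension, which bounds $\Theta$.

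The new homotopy consists of the first truncation path, then $\operatorname{sgn}Y$, then the second truncation path reversed. ∎

### V.3 Slowing the Homotopy

Let $M(s)$ be a nondecreasing bound for $\Theta(Q(\cdot,\cdot))$ and the first derivatives of $p$ on $[1,s]\times[0,1]$. Choose a smooth function $\sigma$ with $\sigma(1)=1$, $0\le\sigma'\le1$ and $\sigma(t)\to\infty$. Let it grow so slowly that $M(\sigma(t))=O(t)$.

Let $\hat p(t,\cdot)$ be the following path.

1. Run through $S_s^{Q_0}$, with $s$ moving linearly from $t$ to $\sigma(t)$.
2. Follow $p(\sigma(t),\cdot)$.
3. Run through $S_s^{Q_1}$, with $s$ moving linearly from $\sigma(t)$ to $t$.

Admissible sets remain admissible, because $\sigma(t)\to\infty$.

Define cycles $\hat Q(t,\lambda)$ by $S_t^{\hat Q(t,\lambda)}=\hat p(t,\lambda)$. They have the form $(t/s)Q_i$ or $(t/\sigma(t))\,Q(\sigma(t),\lambda')$. Multiplication by a factor at least one does not increase $\Theta$. Also $\|D_sS_s^{Q_i}\|\le4$ by (II.1), so the first derivatives of $\hat p$ are $O(t)$.

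The resolvent of $\hat Q(t,\lambda)$ at $z=t$ is $(\hat p+\gamma)/2t$. Its total derivative in $t$ differs from the derivative at fixed $z$ by $-G\gamma G$, which has norm at most one. Hence $\hat Q$ is regular on each of five strips, and
$$
\hat Q(t,i)=Q_i,\qquad\Theta(\hat Q(t,\lambda))=O(t),\qquad v(t,\lambda)=O(t), \tag{V.1}
$$
uniformly in $\lambda$, with $v$ as in (IV.2).

### V.4 Construction of the Coboundary

Let $k,h,c$ be the cochains (IV.1) of the family $\hat Q$. For odd $n$ put
$$
\eta^{(n)}=\int_0^1h(\sqrt n,\lambda)\,d\lambda,\qquad
\zeta^{(n)}=-\int_{\sqrt n}^{\sqrt{n+2}}\!\!\int_0^1c(t,\lambda)\,d\lambda\,dt.
$$
Apply (IV.3) on each strip. The terms with $k$ cancel on the common edges. They vanish at $\lambda=0,1$, where the cycle is constant. Therefore
$$
\partial\eta^{(n)}=\tau^{Q_1}-\tau^{Q_0},\qquad\eta^{(n+2)}-\eta^{(n)}=\partial\zeta^{(n)}. \tag{V.2}
$$
Each $\eta^{(n)}$ is a primitive, but our bound for it is useful only in degrees near $n$. We therefore define an odd cochain by
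$$
\eta_n=\eta^{(n)}_n+B\zeta^{(n)}_{n+1}.
$$
In degree zero, $(\partial\eta)_0=B\eta_1^{(1)}$, as required. For odd $n$, (V.2) and $B^2=0$ give
$$
b\eta_n+B\eta_{n+2}=b\eta_n^{(n)}+B\eta^{(n)}_{n+2}+(bB+Bb)\zeta^{(n)}_{n+1}=(\tau^{Q_1}-\tau^{Q_0})_{n+1}.
$$

Let $\Sigma$ be admissible, and put
$$
\epsilon_n=\sup\{\|[\hat p(t,\lambda),a]\|:\ t\ge\sqrt n,\ 0\le\lambda\le1,\ a\in\Sigma\}.
$$
Then $\epsilon_n\to0$. For $n\ge3$, apply (IV.2) to $h_n(t,\lambda)$ and $c_{n+1}(t,\lambda)$ at the scale $t$, where $n\le t^2\le n+2$. Twisting by $g$ does not change the commutator norms. With (V.1) we obtain
$$
|\eta_n|_\Sigma\le C_1^n\,n^{-n/2}\,\epsilon_n^n,
$$
with $C_1$ independent of $n$. So $\eta$ is entire on $\Sigma$, and Theorem V.1 is proved. ∎

### V.5 The Pairing

Let $Q$ be as in §I. Let $a\in\mathfrak V_Q$ be invariant and self-adjoint, with $a^2=I$. Matrices over $\mathfrak V_Q$ are covered by passing to $\mathcal H\otimes\mathbb C^N$. Define $e^{-Q^2+it\,da}$ as the function $E(it)$ in the proof of Theorem IV.2.

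**Corollary V.4.** *The integral*
$$
\mathfrak Z^Q(a;g)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-t^2}\operatorname{Tr}\big(\gamma U(g)a\,e^{-Q^2+it\,da}\big)\,dt
$$
*converges absolutely. It is unchanged by homotopies for which $\{a\}$ is admissible. As a function of $g$, it is a virtual character of $\mathfrak G$.*

**Proof.** The bound (IV.7) gives convergence and permits termwise integration. The result is the pairing
$$
\sum_n\alpha_n\tau_{2n}(a,\dots,a;g),\qquad\alpha_n=(-1/4)^n\,\frac{(2n)!}{n!}.
$$
As in [J, §III], this sum vanishes on $\partial\eta$ if $\eta$ is entire on $\{I,a\}$. Indeed,
$$
(\partial\eta)_{2n}(a,\dots,a)=2\eta_{2n-1}(I,a,\dots,a)+(2n+1)\eta_{2n+1}(I,a,\dots,a),
$$
and $2\alpha_{n+1}+(2n+1)\alpha_n=0$. Invariance now follows from Theorem V.1.

Put $Y_t=\frac12(S_t+aS_ta)$, so that $\|Y_t-S_t\|=\omega_t(a)$. Choose $T$ with $\omega_t(a)\le\frac12$ for $t\ge T$. Define a cycle $Q'$ by $S_T^{Q'}=\operatorname{sgn}Y_T$. It commutes with $a$. Let $Q''$ be the zero operator on the finite dimensional space $\ker Q'$.

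For $t\ge T$, join $S_t$ to $\operatorname{sgn}Y_t$ by the sign of the straight segment. Continue with $\operatorname{sgn}Y_s$ as $s$ decreases to $T$, and then with $S_s^{Q'}$ as $s$ decreases to $0$. The norm limit is $S_t^{Q''}$. The first part stays within $2\omega_t(a)$ of $S_t$, and the other two commute with $a$. So $\{a\}$ is admissible.

For $Q''$, only degree zero contributes to the pairing. Hence
$$
\mathfrak Z^Q(a;g)=\operatorname{Tr}_{\ker Q'}\big(\gamma U(g)a\big).
$$
This is a difference of two characters, since $\gamma a$ is an invariant involution. ∎

## VI. K-Homology

Let $\mathfrak A$ be a separable unital $C^*$-algebra with a continuous action of $\mathfrak G$. A *module* consists of data $(\mathcal H,\gamma,U,Q)$ as in §I and a unital covariant representation of $\mathfrak A$ with values in $\mathfrak V_Q$. Cochains are pulled back to $\mathfrak A$. There are two ways to attach a K-homology class to a module.

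The first applies to every module. Let $\pi$ be a unital covariant representation on a separable Hilbert space $\mathcal K$, containing both eigenspaces of $\gamma$ as subrepresentations. Let $\mathcal J(\pi)$ be the *localization algebra*. It consists of the bounded, uniformly continuous functions $x$ from $[1,\infty)$ to the invariant compact operators, such that $\|[x(t),\pi(a)]\|\to0$ for all $a$. Regard $Q$ as a cycle on $\mathcal K\oplus\mathcal K$. Then $\frac12(I+S_t^Q)$ is a projection over the unitization of $\mathcal J(\pi)$, with scalar part $\frac12(I-\gamma)$. Their difference defines $[Q]\in K_0(\mathcal J(\pi))$. For the trivial group and absorbing representations, localization algebras compute K-homology [DWW].

The second applies when $\operatorname{sgn}Q$ commutes with $\mathfrak A$ modulo compact operators. It is Kasparov's class $[\operatorname{sgn}Q]\in KK^{\mathfrak G}(\mathfrak A,\mathbb C)$. This class exists if $\int_1^\infty\omega_t(a)\,dt/t<\infty$ for a dense set of $a$, and in particular under (I.2). To see this, write $\operatorname{sgn}Q=\frac2\pi\int_0^\infty Q(Q^2+t^2)^{-1}dt$. The integrand is the odd part of $G(t)$, so its commutator with $a$ is compact and has norm at most $\omega_t(a)/t$.

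**Theorem VI.1.** *Let $Q_0$ and $Q_1$ be modules over $\mathfrak A$, possibly on different Hilbert spaces. Suppose that either*

1. *$[Q_0]=[Q_1]$ in $K_0(\mathcal J(\pi))$ for some $\pi$, or*
2. *the classes $[\operatorname{sgn}Q_i]\in KK^{\mathfrak G}(\mathfrak A,\mathbb C)$ exist and are equal.*

*Then $\tau^{Q_1}-\tau^{Q_0}=\partial\eta$, where $\eta$ is entire on every compact subset of $\mathfrak A$.*

**Proof.** Adding a representation on which $G(z)=0$ does not change $\tau$. It therefore suffices to construct, after such additions, a homotopy for which each point of $\mathfrak A$ is admissible. Compact sets are then admissible too, and Theorem V.1 applies.

(1) After a scalar projection is added, the two projections are joined by a path $w_\lambda e_0w_\lambda^*$, with $w_\lambda$ unitary and $w_0=I$. Conjugate this path by the inverse of the scalar part of $w_\lambda$. Its scalar part becomes a constant projection $q$. Its end point changes by a scalar unitary commuting with $q$. Such unitaries form a connected group, so we can continue the path to the original end point. Call the result $e_\lambda$, and grade the space by $\gamma=I-2q$. Then $p(t,\lambda)=2e_\lambda(t)-I$ is the required homotopy.

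(2) We use Kasparov's theorem [Ka, §6]: two Fredholm modules with the same class become operator homotopic after addition of degenerate modules and a unitary equivalence. So on one Hilbert space there is a norm continuous path $F_\lambda$ of odd operators, with $F_i=\operatorname{sgn}Q_i\oplus F_i'$ and $F_i'$ degenerate. We compress by the unit of $\mathfrak A$, take self-adjoint parts, and average over $\mathfrak G$. Then $F_\lambda$ is self-adjoint and invariant, and $F_\lambda^2-I$ and $[F_\lambda,a]$ are compact. For $F_i'$ these last two operators vanish.

Consider a norm continuous family $0\le w_t\le I$ of even, invariant, compact operators. Call it *adapted* to $F$ if, in norm as $t\to\infty$,
$$
[w_t,F]\to0,\quad[w_t,a]\to0,\quad(F^2-I)(I-w_t)\to0,\quad[F,a](I-w_t)\to0
$$
for all $a\in\mathfrak A$. Adapted families form a convex set. Put
$$
Y(F,w)=-\gamma\cos\pi w+(\sin\pi w)^{1/2}F(\sin\pi w)^{1/2}.
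$$
This operator is self-adjoint and invariant, and $Y+\gamma$ is compact. For an adapted family,
$$
Y^2=I+(F^2-I)\sin^2\pi w_t+o(1),\qquad[Y,a]=[F,a]\sin\pi w_t+o(1).
$$
Since $\sin\pi x\le\pi(1-x)$ on $[0,1]$, we get $Y^2\to I$ and $[Y,a]\to0$. So for large $t$, $\operatorname{sgn}Y$ is a symmetry that asymptotically commutes with $\mathfrak A$.

The compact operators have an approximate unit that is quasicentral for any given separable algebra [Ar]. Choose one for the algebra generated by $\mathfrak A$ and all the $F_\lambda$. Average it over $\mathbb Z_2\times\mathfrak G$, and interpolate linearly. This gives a family $u_t$ adapted to every $F_\lambda$, uniformly in $\lambda$.

Next put $v_t^i=\frac2\pi\arctan(t/|Q_i|)\oplus0$, with value $1$ on $\ker Q_i$. This family commutes with $F_i$ and tends strongly to $I\oplus0$. It asymptotically commutes with $\mathfrak A$, because it is a fixed continuous function of $(tG(t))^2$. So it is adapted to $F_i$. The double angle formulas give
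$$
Y(F_i,v_t^i)=\frac{2tQ_i+\gamma(t^2-Q_i^2)}{t^2+Q_i^2}\oplus(-\gamma)=S_t^{Q_i}.
$$

Now move $w$ linearly from $v_t^0$ to $u_t$, with $F=F_0$. Then move $F$ along $F_\lambda$. Finally move $w$ linearly from $u_t$ to $v_t^1$, with $F=F_1$. All the limits above are uniform along this path, so $p=\operatorname{sgn}Y(F,w)$ is the required homotopy. ∎

**Remark.** In Theorem VI.1, "compact" cannot be replaced by "bounded." Take $\mathfrak A=C[0,1]$, $\mathcal H=\mathbb C$ and $Q=0$. The evaluations at $0$ and at $1$ give two modules with the same Kasparov class, and their cocycles are distinct traces. With growth measured on the unit ball, the even entire cyclic cohomology of a nuclear $C^*$-algebra is its space of continuous traces [Kh]. So the two cocycles are not cohomologous in that theory.
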